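# The degrees of freedom of K-user MIMO networks with receiver cooperation but no CSIT

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper asks how much of the gain of interference alignment can be obtained under isotropic fading by transmitters that have no channel state information (CSIT), when the receivers can transmit to one another in the same band. Networks with $K$ receivers of $N$ antennas each are studied. Without cooperation they have at most $N$ sum degrees of freedom (DoF). Suppose that the fading is constant over $T\ge2$ slots and that the receivers know the past channel matrices. Then the interference channel with $M\le N$ antennas per transmitter has exactly $KMN/(M+N)$ sum DoF whenever $(K-1)M\ge N$. In particular, the single-antenna channel has $K/2$ DoF, so receiver cooperation replaces CSIT completely. The sum DoF of the broadcast channel are determined to within $0.35N$ for all $K$, $M$ and $N$, and exactly when there are sufficiently many users. These DoF are approached as $T$ grows even if no terminal is given any channel knowledge. For $T=1$, with receivers that never learn their outgoing links, the single-antenna interference channel is shown to have $(1+o(1))K/\ln K$ sum DoF.

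**Index Terms.** Broadcast channel, channel state information, degrees of freedom, full-duplex, interference alignment, interference channel, MIMO, receiver cooperation.

## I. Introduction

With perfect CSIT, the $K$-user single-antenna interference channel (IC) has $K/2$ DoF [2], and the $M\times N$ MIMO IC with sufficiently many users has $KMN/(M+N)$ DoF [3], [4]. In the single-antenna case, relays, feedback and in-band cooperation add nothing to this [5]. The gain depends entirely on channel knowledge. Under isotropic fading and without CSIT, the IC and the broadcast channel (BC) have at most $N$ sum DoF, however many users there are [6].

Several ways of recovering the gain have been found. Blind interference alignment attains $K/2$ when the direct and cross links have suitably different coherence patterns [7]. Tian and Yener [8] attain $K/2$ without CSIT by adding dedicated relays with global channel knowledge, whose number is of order $K^2$ if they have single antennas. Geng, Kannan and Viswanath [9] use full-duplex interaction to align interference in two slots for $K=3,4$, but their sources use channel knowledge. With delayed CSIT, the BC with $K$ transmit antennas has $K/(1+\frac12+\dots+\frac1K)$ DoF [10]. For distributed transmitters with delayed CSIT, bounded gains were obtained in [11], growth of order $\sqrt K$ in [12], and growth with $K$ in multi-hop networks in [13].

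Vaze and Varanasi [1] proposed a model that needs no special fading structure, no extra terminals and no feedback to the transmitters: the receivers are simply allowed to transmit. For two users they showed that this enlarges the DoF region. For example, the sum DoF of the two-antenna BC rise from $1$ to $4/3$. Their work raises the question of whether receiver cooperation is a bounded improvement or a substitute for CSIT.

We show that it is a substitute. If the coherence time is at least two slots and the receivers know the past channel matrices, the single-antenna IC has its entire perfect-CSIT DoF region (Theorem 3). The BC with many transmit antennas attains one half of its perfect-CSIT DoF, and essentially no more (Theorem 4). The channel knowledge at the receivers can be replaced by training, at a cost that vanishes with the coherence time (Theorem 6). Under the exact assumptions of [1], with coherence time one, linear growth is impossible, but only a factor of order $\ln K$ is lost (Theorem 7).

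The schemes use the polynomial signal spaces of Cadambe and Jafar [2]. The closest earlier technique is the aligned network diagonalization of Shomorony and Avestimehr [14]. There, the relays of a two-hop network replace monomials in one set of channel gains by the same monomials in another set. Their sources transmit along monomials in the first-hop gains, and therefore need CSIT. We place every channel-dependent operation at the receivers, which interpolate their observations, and we superimpose several such computations in the same slots. For coherence time one, we combine polynomial compression with a sequence of phases modeled on that of [10]. Asymptotic alignment was applied retrospectively before in [12].

Section II defines the models and Section III states the results. The outer bounds are proved in Section IV. Section V reduces achievability to noiseless linear schemes, which are constructed in Sections VI–VIII. Section IX concludes.

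## II. Models of Interference and Broadcast Channels with Receiver Cooperation but with no CSIT

### A. The Channels

There are $K\ge2$ full-duplex receivers with $N$ antennas each. Receiver $j$ wants the message $W_j$, and the messages are independent and uniform. In the $(K,M,N)$ IC, transmitter $j$ has $M$ antennas and knows only $W_j$. In the $(K,M,N)$ BC, one transmitter with $M$ antennas knows all messages. Let $\bar M$ be the total number of transmit antennas, and let $X(t)\in\mathbb C^{\bar M}$ collect their inputs. Receiver $j$ observes

$$Y_j(t)=H_j(t)X(t)+\sum_{i\ne j}G_{ji}(t)X_{Ri}(t)+Z_j(t),$$

where $X_{Ri}(t)\in\mathbb C^N$ is sent by receiver $i$. We write $H(t)$ for the $KN\times\bar M$ matrix obtained by stacking the $H_j(t)$.

All channel and noise entries are i.i.d. $\mathcal{CN}(0,1)$. The noise is independent across slots. The channel matrices are constant over common blocks of $T$ slots and independent across blocks. Every terminal has average power $P$.

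The transmitters have no side information, so $X(t)$ depends only on the messages. DoF regions are defined as usual, with $d_j$ the pre-log of the rate $R_j$. The sum DoF are denoted by $d_\Sigma$.

### B. Channel Knowledge at the Receivers

The signal $X_{Ri}(t)$ depends only on what receiver $i$ has observed or been told about the slots before $t$. We distinguish three kinds of receiver channel knowledge (CSIR).

- **Global CSIR:** after each slot, every receiver is told all channel matrices of that slot.
- **Restricted CSIR:** the same, except that receiver $i$ is never told its outgoing matrices $G_{ji}$.
- **No CSIR:** no receiver is told any channel matrix.

The model of [1] has $T=1$ and restricted CSIR. With $T\ge2$ and global CSIR, the receivers know the current channel in every slot except the first of each block.

## III. Main Results

Throughout, $\eta_K=1+\frac12+\dots+\frac1K$.

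### A. Outer-Bounds

**Theorem 1 (Any coherence time).** Let $S$ be a nonempty set of users and let $j\notin S$. Put $M_S=|S|M$ for the IC and $M_S=M$ for the BC. Then

$$d_j+\frac{\min(N,M_S)}{\min(KN,M_S)}\sum_{i\in S}d_i\le N. \tag{1}$$

This holds even if the receivers know all channel matrices in advance.

*Proof:* See Section IV-A.

**Theorem 2 (Coherence time one).** If $T=1$ and $N=1$, then $d_\Sigma\le K/\eta_K$ for the IC and the BC, even with global CSIR.

*Proof:* See Section IV-B. The proof combines the channel enhancement of [1] with the bound of [10].

### B. DoF with Coherence Time at Least Two

**Theorem 3 (The IC).** Let $T\ge2$, with global CSIR. If $M\le N$, the $(K,M,N)$ IC has

$$d_\Sigma=\begin{cases}\min(KM,N), & (K-1)M\le N,\\[2pt] \dfrac{KMN}{M+N}, & (K-1)M\ge N.\end{cases}$$

If $M=N$, its DoF region is $\{d\ge0:\ d_i+d_j\le N\text{ for all }i\ne j\}$. If $M>N$, then $KN/2\le d_\Sigma\le K^2N/(2K-1)$.

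*Proof:* For the converse, let $S$ contain all users except $j$. When $M\le N$, the coefficient in (1) is $\min\{1,N/((K-1)M)\}$, and for every $M$ it is at least $1/K$. Sum over $j$, and use the cut-set bound $d_j\le M$ in the first case. For $M=N$, the choice $S=\{i\}$ gives $d_i+d_j\le N$.

Receive zero-forcing achieves $\min(KM,N)$. Section VI shows that all users can simultaneously achieve $MN/(M+N)$ DoF when $M\le N$. For $M>N$, use only $N$ antennas per transmitter. Finally, let $M=N$ and $d_1\ge d_2\ge\cdots$. Serve all users for a fraction $2d_2/N$ of the time and user 1 alone for a fraction $(d_1-d_2)/N$. These fractions add up to $(d_1+d_2)/N\le1$. ∎

For $M=N$ this is the perfect-CSIT region. The sum DoF also equal the perfect-CSIT value when $N/M$ is an integer [3]. They equal the value found in [4] for constant channels with perfect CSIT when $K\ge(M+N)/\gcd(M,N)$.

For the BC with $M\le N$, the sum DoF are $M$ and cooperation is not needed. We therefore take $M>N$.

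**Theorem 4 (The BC).** Let $T\ge2$, with global CSIR. Let $M>N$ and $M'=\min(M,KN)$. The $(K,M,N)$ BC satisfies

$$\frac{KM'N}{M'+KN}\le d_\Sigma\le\frac{KM'N}{M'+(K-1)N}.$$

The two bounds differ by less than $0.35N$.

*Proof:* The upper bound follows by summing (1) over $j$, with $S$ containing all other users. The lower bound is proved in Section VI. Since $(M'+a)(M'+b)\ge M'(\sqrt a+\sqrt b)^2$, the difference is at most $KN/(\sqrt K+\sqrt{K-1})^2\le2N/(\sqrt2+1)^2$. ∎

**Theorem 5 (The BC with many users).** Let $T\ge2$, with global CSIR. Let $M>N$ and $m=M/\gcd(M,N)$, and suppose that $K>m(m-1)$. Then the $(K,M,N)$ BC has

$$d_\Sigma=\frac{KMN}{M+(K-1)N}.$$

If also $T\ge(M+N)/(2N)$, its DoF region is

$$\Big\{d\ge0:\ d_j+\frac NM\sum_{i\ne j}d_i\le N\text{ for all }j\Big\}.$$

*Proof:* Here $M\le mN\le KN$, so the converse is (1). Achievability is proved in Section VII.

**Remark 1.** The scheme for Theorem 5 needs no cooperation among the transmit antennas. For $N=1$ and $K>M(M-1)$, it therefore achieves $MK/(M+K-1)$ DoF on the $M\times K$ X network. This is again the perfect-CSIT value [15].

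Global CSIR is a stronger assumption than that of [1]. The next result shows that it can be removed when the coherence time is long.

**Theorem 6 (No channel knowledge).** Let $\tau=(KN+1)(\bar M+KN)$ and $T>\tau$. With no CSIR, and hence also with restricted CSIR, at least $1-\tau/T$ times the DoF achieved in Theorems 3–5 are achievable.

*Proof:* Apply Lemma 1(b) of Section V to the schemes used for those theorems. ∎

Thus the sum DoF of the single-antenna IC tend to $K/2$ as $T\to\infty$, although no terminal is given any channel knowledge and the transmitters receive nothing.

### C. DoF with Coherence Time One

**Theorem 7.** Let $T=1$ and $N=1$, with restricted CSIR. Consider the IC, or the BC with $M\ge K$. For all integers $r\ge2$ and $\kappa\ge1$ with $(\kappa+2)r\le K$,

$$d_\Sigma\ge\frac{\kappa r}{\kappa+1+\eta_{r-1}}. \tag{2}$$

Consequently, $d_\Sigma=(1+o(1))K/\ln K$ as $K\to\infty$.

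*Proof:* Inequality (2) is proved in Section VIII. Take $\kappa=\lceil\sqrt{\ln K}\rceil$ and $r=\lfloor K/(\kappa+2)\rfloor$, and compare with Theorem 2. ∎

**Remark 2 (On the coherence time).** With global CSIR, the sum DoF of the single-antenna IC are $(1+o(1))K/\ln K$ for $T=1$, and exactly $K/2$ for every $T\ge2$. Coherence over two slots is therefore necessary and sufficient for linear growth.

## IV. Proofs of the Outer-Bounds

Consider codes of length $n$ with vanishing error probability. Let $\mathcal H$ denote all channel matrices, together with any randomness used by the terminals. Terms written $O(1)$ do not depend on $P$ or $n$.

### A. Proof of Theorem 1

Let $\tilde Y(t)=H(t)X(t)+Z(t)\in\mathbb C^{KN}$ be the outputs with the cooperation signals removed. By induction on $t$, the pair $(\tilde Y^{t-1},\mathcal H)$ determines all past outputs and all the signals $X_{Ri}(t)$.

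Let $V$ be the collection of messages outside $S$, which includes $W_j$. Put $\Omega_t=(\tilde Y^{t-1},V,\mathcal H)$. The power constraint and Jensen's inequality give $h(Y_j^n\mid\mathcal H)\le n(N\log P+O(1))$. Hence, by Fano's inequality and conditioning,

$$\begin{aligned}nR_j&\le h(Y_j^n\mid\mathcal H)-h(Y_j^n\mid V,\mathcal H)+o(n)\\ &\le n(N\log P+O(1))-\sum_t h(\tilde Y_j(t)\mid\Omega_t)+o(n).\end{aligned} \tag{3}$$

The input $X$ does not depend on the channel. Permuting the $KN$ rows of $H$ and $Z$, in the same way in all slots, therefore preserves the joint law and does not change the information in $\Omega_t$. So the conditional entropy of $k$ entries of $\tilde Y(t)$ given $\Omega_t$ depends only on $k$. Write it as $\phi_t(k)+k\log\pi e$. The function $\phi_t$ vanishes at $0$, is concave by submodularity, and is nondecreasing because each entry has its own independent noise.

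Let $\mu=\min(KN,M_S)$. We claim that $\phi_t(KN)\le\phi_t(\mu)+O(1)$. This needs proof only when $\mu=M_S<KN$. Given $V$, at most $\mu$ transmit antennas have unknown inputs. Let $H'$ be the $\mu\times\mu$ channel from these antennas to the first $\mu$ receive antennas, and let $H''$ be the channel to the others. Split the noise in the same way. Given $\Omega_t$ and the first $\mu$ outputs, the other outputs are known up to $Z''-H''H'^{-1}Z'$. This vector has finite conditional entropy, since $\mathbb E\log(1+\|H''H'^{-1}\|^2)<\infty$. The claim follows.

By monotonicity and concavity,

$$\phi_t(N)\ge\frac{\min(N,\mu)}{\mu}\,\big(\phi_t(KN)-O(1)\big).$$

Moreover, $(\tilde Y^n,\mathcal H)$ determines the output of every decoder, so

$$\sum_t\phi_t(KN)=I(W_S;\tilde Y^n\mid V,\mathcal H)\ge n\sum_{i\in S}R_i-o(n).$$

Substituting these two inequalities into (3) gives (1). ∎

### B. Proof of Theorem 2

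As in [1], let receiver $j$ add $G_{jj}(t)X_{Rj}(t)$ to its output. Here the $G_{jj}(t)$ are new independent $\mathcal{CN}(0,1)$ variables, included in $\mathcal H$. The receiver knows its own signal, so this step is reversible. The new outputs are

$$Y'_j(t)=h_j(t)X'(t)+Z_j(t),\qquad X'=(X,X_{R1},\dots,X_{RK}).$$

The rows $h_j(t)$ are i.i.d. Since $T=1$, they are independent of $X'(t)$ and of the past.

Write $[k]=\{1,\dots,k\}$, and put

$$A_k=h(Y'^{\,n}_{[k]}\mid W_{[k-1]},\mathcal H),\qquad B_k=h(Y'^{\,n}_{[k]}\mid W_{[k]},\mathcal H).$$

Fano's inequality gives $nR_k\le A_k-B_k+o(n)$.

Given $(Y'^{\,t-1}_{[k+1]},W_{[k]},\mathcal H)$, the entropy of a set of outputs at time $t$ depends only on its size, and is concave in that size. So the entropy per output of the first $k+1$ outputs is at most that of the first $k$. Dropping $Y'^{\,t-1}_{k+1}$ from the latter and summing over $t$ gives $A_{k+1}/(k+1)\le B_k/k$. Therefore

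$$n\sum_k\frac{R_k}{k}\le A_1-\frac{B_K}{K}+o(n)\le n(\log P+O(1))+o(n).$$

Averaging over all orderings of the users proves the theorem. ∎

## V. Reduction to Noiseless Linear Schemes

### A. Generic Points and Polynomials

Call a complex random vector *generic* if it has a density. Three standard facts will be used.

- **(F1)** If a matrix with rational entries has full column rank at one point, it has full column rank almost surely at a generic point.
- **(F2)** A rational map whose differential is onto at one point takes generic vectors to generic vectors. Indeed, the differential is then onto outside a proper algebraic subset.
- **(F3)** Let $\mathcal P_\delta$ be the space of polynomials of total degree at most $\delta$ in $e\ge1$ variables. Its dimension $\ell_\delta=\binom{\delta+e}{e}$ satisfies $\ell_{\delta+1}/\ell_\delta\to1$ as $\delta\to\infty$. The evaluations at $\ell_\delta$ independent generic points almost surely form a basis of the dual space. This follows from (F1), since evaluations span the dual space.

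### B. Ideal Schemes

An *ideal scheme* operates on the noiseless channel with matrices independent from slot to slot. In the first $n_1$ slots, each transmit antenna sends a data symbol or nothing, and the receivers are silent. In the next $n_2$ slots, only the receivers transmit, and they send linear combinations of their past outputs. Almost surely, receiver $j$ then recovers its $D_j$ symbols linearly.

All coefficients are rational functions of the channel matrices up to and including the current slot. They may also depend on finitely many *auxiliary* i.i.d. $\mathcal{CN}(0,1)$ variables known to all terminals in advance. By Fubini's theorem, these can be replaced by fixed values.

**Lemma 1.** An ideal scheme yields the following DoF for each user $j$.

(a) With $T\ge2$ and global CSIR, it yields $D_j/(n_1'+n_2)$, where $n_1'=\max(n_1,\lceil n_2/(T-1)\rceil)$.

(b) With $T>\tau$ and no CSIR, it yields $(1-\tau/T)D_j/(n_1+n_2)$.

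(c) With $T=1$ and restricted CSIR, it yields $D_j/(n_1+n_2)$, provided that each receiver uses only the matrices available to it in that model.

*Proof: Scheduling.* In case (c), a frame consists of one run of the scheme.

In case (a), add idle slots so that $n_1=n_1'$. We may assume $n_2\ge1$, since otherwise there is no cooperation to schedule. Take $n_1+n_2$ consecutive blocks. Label $n_2T$ of their slots as cooperation slots, none of them first in its block, and label the other $n_1T$ as transmit slots. This is possible because $(n_1+n_2)(T-1)\ge n_2T$.

A *round* consists of $n_1n_2$ repetitions of this pattern. Each labeled position occurs in $n_1n_2$ distinct blocks. The transmit slots of a round thus split into $n_1n_2T$ sets of size $n_1$, and the cooperation slots into $n_1n_2T$ sets of size $n_2$, with the slots of each set in distinct blocks. Pair the transmit sets of each round with the cooperation sets of the next round, and run one copy of the scheme on each pair. Each copy sees independent channel matrices, and the receivers know the current matrices when they transmit. A frame consists of many rounds, so the loss at its ends is arbitrarily small.

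In case (b), reserve the first $\tau$ slots of each block for training. Schedule the other $T-\tau$ slots in the same way, with no restriction on the labels.

*Noise and power.* Fix a small $\epsilon>0$. Draw the symbols uniformly from a square grid with spacing $P^\epsilon$ and amplitude at most $P^{1/2-\epsilon}$. The grid has $\Theta(P^{1-4\epsilon})$ points. A terminal stays silent whenever the norm of its signal would exceed $\sqrt P$.

The coefficients are almost surely finite and do not depend on $P$. So the probability that some terminal is silenced during a frame tends to zero. When none is, the error in each estimated symbol is a noise term whose law does not depend on $P$. Rounding to the grid therefore recovers all symbols of the frame with probability tending to one.

Frames are independent, so each user sees a memoryless channel from its symbols to its estimates. Fano's inequality and random coding over frames give $(1-4\epsilon)\log P-o(\log P)$ bits per symbol. Now let $\epsilon\to0$.

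*Training in case (b).* First, each of the $\bar M+KN$ antennas sends a pilot of amplitude $\sqrt P$ in its own slot. There are at most $KN(\bar M+KN)$ channel gains. Next, each gain estimate is multiplied by $P^{(1-\epsilon)/2}$ and broadcast in its own slot by the receiver that measured it. This takes at most $\tau$ slots in all.

Every receiver now knows every gain with an error of order $P^{-(1-\epsilon)/2}$ in probability, and uses its estimates in place of the true gains. Rational functions are locally Lipschitz almost everywhere. The additional error in each symbol is therefore of order $P^{-(1-\epsilon)/2}P^{1/2-\epsilon}$, which tends to zero. ∎

It remains to construct ideal schemes. From now on, noise is omitted and the qualifier "almost surely" is understood.

## VI. Proof of Theorems 3 and 4

Index the receive antennas by $a,b\in[KN]$, and write $a\not\sim b$ if they belong to different receivers. The *cross entries* of a $KN\times KN$ matrix are those with $a\not\sim b$. They form a point in $\mathbb C^e$, where $e=K(K-1)N^2$. In this section and the next, polynomials are in the variables $x_{ab}$ with $a\not\sim b$, and $\ell=\ell_\delta$. Let $g(t)\in\mathbb C^e$ collect the gains of the cooperation links in slot $t$.

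### A. The Single-Antenna IC

We first illustrate the idea for $M=N=1$. In slots $s=1,\dots,\ell$, the transmitters send fresh symbols $u(s)\in\mathbb C^K$, and the receivers observe $y(s)=H(s)u(s)$. Receiver $a$ wants

$$u_a(s)=\sum_b\Gamma_{ab}(s)y_b(s),\qquad \Gamma(s)=H(s)^{-1}.$$

Let $\gamma(s)$ be the cross entries of $\Gamma(s)$. These points are independent and generic. By (F3), receiver $b$ can find $p_b\in\mathcal P_\delta$ with $p_b(\gamma(s))=y_b(s)$ for all $s$.

In each of the next $\ell_{\delta+1}$ slots, receiver $b$ sends $p_b(g(t))$. Receiver $a$ hears $q_a(g(t))$, where

$$q_a=\sum_{b\ne a}x_{ab}\,p_b\in\mathcal P_{\delta+1}.$$

It recovers $q_a$ by interpolation and evaluates it at $\gamma(s)$. This gives $\sum_{b\ne a}\Gamma_{ab}(s)y_b(s)$. Adding its own term $\Gamma_{aa}(s)y_a(s)$, it obtains $u_a(s)$. Each user thus receives $\ell_\delta$ symbols in $\ell_\delta+\ell_{\delta+1}$ slots, which tends to $1/2$ DoF per user.

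### B. Superposition of Computations

The general case requires several such computations to share the same slots.

A *batch* is a sequence of pairs $(\Gamma(s),y(s))$, $s=1,\dots,\ell$, with the following properties. The $KN\times KN$ matrices $\Gamma(s)$ are known to all receivers. Their cross entries $\gamma(s)$ are independent and generic. The entry $y_b(s)$ is known to the owner of antenna $b$. For $f\in\mathbb C^\ell$, let $\mathcal I[f]\in\mathcal P_\delta$ be the polynomial that takes the value $f(s)$ at $\gamma(s)$.

**Lemma 2.** Suppose that the receivers hold a fixed number of batches $(\Gamma_\beta,y_\beta)$, with interpolation maps $\mathcal I_\beta$. In $(1+o(1))\ell$ cooperation slots, as $\delta\to\infty$, the owner of every antenna $a$ can learn the polynomial

$$\sum_\beta\mathcal I_\beta\big[(\Gamma_\beta y_\beta)_a\big].$$

*Proof:* Put $p_{\beta,b}=\mathcal I_\beta[y_{\beta,b}]$ and $q_{\beta,a}=\sum_{b\not\sim a}x_{ab}\,p_{\beta,b}$.

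First, the coefficients of degree exactly $\delta$ of all the $p_{\beta,b}$ are broadcast, one per slot. This takes $O(\ell_\delta-\ell_{\delta-1})=o(\ell)$ slots. Every receiver then knows the part $\hat q_{\beta,a}$ of $q_{\beta,a}$ of degree $\delta+1$.

Next, for $\ell$ slots, antenna $b$ sends $\sum_\beta p_{\beta,b}(g(t))$. Antenna $a$ hears $\sum_\beta q_{\beta,a}(g(t))$. Its owner subtracts $\sum_\beta\hat q_{\beta,a}(g(t))$ and, by (F3), recovers $\sum_\beta(q_{\beta,a}-\hat q_{\beta,a})\in\mathcal P_\delta$.

The summand with index $\beta$ lies in $\mathcal P_\delta$, and its value at $\gamma_\beta(s)$ is

$$(\Gamma_\beta(s)y_\beta(s))_a-\sum_{b\sim a}\Gamma_{\beta,ab}(s)\,y_{\beta,b}(s)-\hat q_{\beta,a}(\gamma_\beta(s)).$$

The owner of $a$ knows the last two terms. It applies $\mathcal I_\beta$ to them and cancels them. ∎

### C. General Case

For the BC, use only $M'$ antennas. In both networks we then have $\bar M\le KN$.

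We assign transmit antennas to receive antennas by injections $\sigma_1,\dots,\sigma_B$.

- For the IC, take $B=N$. The map $\sigma_\beta$ sends antenna $i$ of transmitter $j$ to antenna $i+\beta \pmod N$ of receiver $j$.
- For the BC, take $B=KN$ and $\sigma_\beta(i)=i+\beta\pmod{KN}$.

In both cases, every receive antenna lies in the image of exactly $c=B\bar M/(KN)$ of these maps. Put $\nu=\lfloor\ell/c\rfloor$.

Batch $\beta$ uses $\nu$ transmit slots. In each of them, antenna $i$ sends a fresh symbol intended for the owner of antenna $\sigma_\beta(i)$. Let $u_\beta(s)\in\mathbb C^{KN}$ hold that symbol in position $\sigma_\beta(i)$, and zeros in the unused positions. Let $E_\beta(s)$ be the square matrix whose column $\sigma_\beta(i)$ is column $i$ of the channel matrix $H$ of that slot, and whose other columns are auxiliary. The received vector is then

$$y_\beta(s)=E_\beta(s)u_\beta(s).$$

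Complete the batch without using the channel: for $\nu<s\le\ell$, let $E_\beta(s)$ be entirely auxiliary and let $u_\beta(s)=y_\beta(s)=0$.

Put $\Gamma_\beta(s)=E_\beta(s)^{-1}$. These matrices are independent and, by (F2), generic. By Lemma 2, the owner of antenna $a$ learns

$$\sum_\beta\mathcal I_\beta[u_{\beta,a}].$$

Only $c$ batches contribute to this sum, each with $\nu$ symbols.

We show that the map from these $c\nu\le\ell$ symbols to the sum is injective. Its matrix is rational in the interpolation points, so by (F1) one example suffices. Let the $c$ batches use the same $\ell$ points, chosen so that interpolation is possible. Order the points differently in each batch, so that the sets formed by the first $\nu$ points are disjoint. The $c\nu$ symbols then multiply distinct Lagrange basis polynomials, and the map is injective.

Every user receives $Nc\nu=(1+o(1))N\ell$ symbols. The slot counts are

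$$n_1=B\nu=(1+o(1))\frac{KN}{\bar M}\,\ell,\qquad n_2=(1+o(1))\,\ell.$$

Since $\bar M\le KN$, we have $n_1'=(1+o(1))n_1$ in Lemma 1(a) for every $T\ge2$. Each user therefore achieves $N\bar M/(\bar M+KN)$ DoF. This is $MN/(M+N)$ for the IC and $M'N/(M'+KN)$ for the BC. ∎

## VII. Proof of Theorem 5

The scheme of Section VI obtains all useful equations through cooperation. To meet the outer bound for the BC, each receiver must also use what it hears directly. We serve the users in separate transmit slots, and choose the computations so that they vanish at the unintended receivers.

Let $L=N/\gcd(M,N)$, so that $LM=mN$ and $L<m$. Note that $K>m$.

### A. Generic Matrices That Null the Interference

Fix a user $k$, and let $E$ be a $KN\times mN$ matrix with i.i.d. $\mathcal{CN}(0,1)$ entries. Split it into its first $mN$ rows $E_1$ and the remaining rows $E_2$. Put $\Theta=-E_2E_1^{-1}$, so that $[\Theta\ \ I]\,E=0$.

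Define a $KN\times KN$ matrix $\Gamma$ as follows. Its $N$ rows at receiver $k$ are auxiliary. Its other rows form the matrix $\Xi\,[\Theta\ \ I]$, where $\Xi$ is an auxiliary $(K-1)N\times(K-m)N$ matrix. The rows of $\Gamma E$ then vanish at every receiver $j\ne k$.

**Lemma 3.** If $K>m(m-1)$, the cross entries of $\Gamma$ are generic.

The proof is a tangent-space argument of the kind used for completing matrices with an unspecified diagonal [16].

*Proof:* The rows at receiver $k$ are generic and independent of the rest, and the pair $(\Xi,\Theta)$ is generic. By (F2), it suffices to find one point at which the map from $(\Xi,\Theta)$ to the cross entries of $\Xi[\Theta\ \ I]$ has surjective differential.

Suppose that $\Xi$ has full column rank. Let the rows of the $(m-1)N\times(K-1)N$ matrix $U$ span its left kernel. The columns of

$$V=\begin{bmatrix}I\\-\Theta\end{bmatrix}$$

span the kernel of $[\Theta\ \ I]$.

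Every matrix $\Delta$ with $U\Delta V=0$ is in the image of the differential of $(\Xi,\Theta)\mapsto\Xi[\Theta\ \ I]$. To see this, write $\Delta V=\Xi\Theta'$. Then $\Delta-\Xi[\Theta'\ \ 0]$ annihilates $V$, so it equals $\Xi'[\Theta\ \ I]$ for some $\Xi'$. Thus $\Delta=\Xi'[\Theta\ \ I]+\Xi[\Theta'\ \ 0]$, as required.

It remains to show that, for arbitrary cross entries of $\Delta$, its diagonal $N\times N$ blocks $\Delta_j$ can be chosen so that $U\Delta V=0$. Let $U_j$ and $V_j$ be the column block of $U$ and the row block of $V$ belonging to receiver $j$. It suffices that the map

$$(\Delta_j)_{j\ne k}\longmapsto\sum_{j\ne k}U_j\Delta_jV_j \tag{4}$$

be onto the space of $(m-1)N\times mN$ matrices.

Such a matrix consists of $m(m-1)\le K-1$ blocks of size $N\times N$. Assign a different receiver $j\ne k$ to each block. Let $U_j$ and $V_j$ be the block unit vectors that place $\Delta_j$ in that block, and set the remaining $U_j$ to zero. For this pair $(U,V)$, the map (4) is onto.

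Hence (4) is onto for almost all pairs $(U,V)$. Choose such a pair in which $U$ has full row rank and the top $mN$ rows of $V$ are invertible. Multiplying $V$ on the right by an invertible matrix preserves surjectivity and brings $V$ to the required form. Finally, take the columns of $\Xi$ to be a basis of the kernel of $U$. ∎

### B. The Scheme

Let $A$ be a set of at least two users to be served. All $K$ receivers take part in the cooperation.

For each $k\in A$ and each $s=1,\dots,\ell$, the transmitter sends a vector $u_k(s)$ of $LM=mN$ fresh symbols for user $k$ in $L$ slots. Receiver $k$ obtains $LN$ independent equations in these symbols. Every receive antenna adds up its $L$ observations, which gives

$$y_k(s)=E_k(s)u_k(s),$$

where $E_k(s)$ is a $KN\times mN$ matrix with i.i.d. $\mathcal{CN}(0,1)$ entries.

The cooperation has $m-L$ stages. In each stage, form matrices $\Gamma_k(s)$ from $E_k(s)$ as in Section VII-A, with new auxiliary variables. By Lemma 3, $(\Gamma_k,y_k)$ is a batch for each $k\in A$. Apply Lemma 2 to these batches.

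At receiver $k$, the contribution of every other batch is zero. So it learns the $N$ entries of $\Gamma_k(s)E_k(s)u_k(s)$ at its own antennas, for all $s$. The relevant rows of $\Gamma_k(s)$ are auxiliary, and $E_k(s)$ has full column rank. Given the channel, these are therefore $N$ equations with generic coefficients, independent across stages. After all stages, receiver $k$ has $LN+(m-L)N=mN$ independent equations, and it decodes $u_k(s)$.

The slot counts are $n_1=|A|L\ell$ and $n_2=(1+o(1))(m-L)\ell$. By Lemma 1(a), every user in $A$ achieves

$$\frac{mN}{|A|L+m-L}=\frac{MN}{M+(|A|-1)N} \tag{5}$$

DoF, provided that $M-N\le(T-1)|A|N$.

For $|A|=K$, this condition holds for all $T\ge2$, which proves the statement about the sum DoF. If $T\ge(M+N)/(2N)$, it holds for all $|A|\ge2$. For $|A|=1$, the value (5) is achieved by single-user transmission.

Now let $d_1\ge\dots\ge d_K\ge d_{K+1}=0$. For each $k$, use the scheme with $A=[k]$ to deliver $d_k-d_{k+1}$ DoF to each of the first $k$ users. The total fraction of time is

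$$\sum_k(d_k-d_{k+1})\frac{M+(k-1)N}{MN}=\frac{d_1}{N}+\frac1M\sum_{i\ge2}d_i.$$

This is at most one throughout the stated region. ∎

## VIII. Proof of Theorem 7

When $T=1$, a receiver cannot evaluate a polynomial at the current channel. Under restricted CSIR it cannot use its own past outgoing links either. We therefore let two groups of receivers take turns. One group transmits, and the other listens and compresses what it has heard.

Choose two disjoint *relay groups* of $r$ receivers each. Choose $\kappa r$ other receivers as *destinations*, and divide them into $\kappa$ groups of size $r$. Only the destinations are served. They never transmit, so they know every channel matrix that the scheme uses.

The compression rests on the following consequence of (F3). Let $\xi(t)$, $t=1,\dots,\ell_{\delta+1}$, be independent generic points. For any finite list of points $\Lambda(s)$ and numbers $w(s)$, there are unique numbers $z(t)$, linear in $w$, such that

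$$\sum_s p(\Lambda(s))\,w(s)=\sum_t p(\xi(t))\,z(t)\qquad\text{for all }p\in\mathcal P_{\delta+1}. \tag{6}$$

If each member of a relay group applies (6) to its own observations, the identity holds for vectors $w(s),z(t)\in\mathbb C^r$.

### A. Tasks of Increasing Order

In a *task of order $m$ and size $S$*, one relay group holds vectors $z(1),\dots,z(S)\in\mathbb C^r$, with one coordinate at each member. Each destination $j$ must learn $C_j(s)z(s)$ for all $s$, where the $C_j(s)$ are auxiliary $m\times r$ matrices.

**Lemma 4.** Let $1\le m\le r-2$. In $S$ slots, a task of order $m$ and size $S$ can be reduced to a task of order $m+1$ and size $(1+o(1))Sm/(m+1)$, held by the other relay group. Here $S\to\infty$, and only restricted CSIR is used.

*Proof:* The holding group sends $z(s)$ in slot $s$. The other group hears $w(s)=F(s)z(s)$, where $F(s)$ is the $r\times r$ channel between the groups. Destination $j$ hears $g_j(s)z(s)$. Factor

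$$\begin{bmatrix}C_j(s)\\ g_j(s)\end{bmatrix}F(s)^{-1}=Q_j(s)\,[I\ \ \Lambda_j(s)],$$

where $Q_j(s)$ is square of order $m+1$. Given the $F(s)$, the matrices on the left are independent and generic. Hence the collection of all $Q_j(s)$ and $\Lambda_j(s)$ is generic.

Put $v_j(s)=[I\ \ \Lambda_j(s)]\,w(s)\in\mathbb C^{m+1}$. Destination $j$ has heard the last entry of $Q_j(s)v_j(s)$, and it wants the other $m$ entries. It suffices for it to learn $v_j(s)$.

Regard $\Lambda(s)=(\Lambda_j(s))_j$ as a point in $\mathbb C^e$, where now $e=\kappa r(m+1)(r-m-1)$. Let $\delta$ be the smallest integer with

$$\ell_\delta\ge S-\lfloor S/(m+1)\rfloor.$$

The new task has size $\ell_{\delta+1}$, which is $(1+o(1))Sm/(m+1)$ by (F3). Factor its auxiliary matrices as $C'_j(t)=Q'_j(t)[I\ \ \xi_j(t)]$. The points $\xi(t)=(\xi_j(t))_j$ are independent and generic.

The listening group computes the new vectors $z'(t)$ from $w(s)$ by (6). This requires only auxiliary variables and the links that originate from the other group, so it is allowed under restricted CSIR.

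Suppose that the new task has been completed. Destination $j$ then knows $[I\ \ \xi_j(t)]z'(t)$ for all $t$. For $p\in\mathcal P_\delta$, the product of $p$ with any one variable lies in $\mathcal P_{\delta+1}$. So (6) gives

$$\sum_t p(\xi(t))\,[I\ \ \xi_j(t)]\,z'(t)=\sum_s p(\Lambda(s))\,v_j(s)\qquad\text{for all }p\in\mathcal P_\delta. \tag{7}$$

We claim that the sums (7), together with the last entries of the $Q_j(s)v_j(s)$, determine all the $v_j(s)$. By (F1), it suffices to check one choice of the points $\Lambda(s)$ and of the last rows of the $Q_j(s)$. Let those rows cycle through the $m+1$ unit vectors. Each coordinate of $v_j(s)$ is then observed directly for at least $\lfloor S/(m+1)\rfloor$ values of $s$. At most $\ell_\delta$ values of that coordinate remain unknown. By (F3), the sums (7) determine them for almost every choice of the points. ∎

A task of order $r-1$ and size $S$ can be completed by broadcasting all $rS$ coordinates, one per slot. Start with a task of order one and size $S$, and apply Lemma 4 repeatedly. The task of order $m$ has size $(1+o(1))S/m$. The total number of slots is therefore

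$$(1+o(1))\,S\left(\sum_{m=1}^{r-2}\frac1m+\frac r{r-1}\right)=(1+o(1))\,S\,(1+\eta_{r-1}). \tag{8}$$

### B. Reduction of the Messages to One Task

We now use polynomials in $\kappa r^2$ variables, one for each pair of a destination and a member of the first relay group.

Destination group $k$ is given $\ell_\delta$ transmit slots. In slot $s$, one fresh symbol is sent for each of its members, from $r$ distinct transmit antennas. Call this vector $u_k(s)$. The first relay group hears $w_k(s)=F_k(s)u_k(s)$, and destination $j$ hears $h_{j,k}(s)u_k(s)$.

Define a $\kappa r\times r$ matrix $\Lambda_k(s)$ with one row per destination. The rows of group $k$ form $F_k(s)^{-1}$. The row of any other destination $j$ is $h_{j,k}(s)F_k(s)^{-1}$. These matrices are independent and generic. By construction, $(\Lambda_k(s)w_k(s))_j$ is the desired symbol if $j$ belongs to group $k$. Otherwise it is a signal that $j$ has already heard.

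Let $C_j(t)$ be the auxiliary rows of a task of order one and size $\ell_{\delta+1}$, and put $\xi(t)=(C_j(t))_j$. The relay group applies (6) to all the pairs $(\Lambda_k(s),w_k(s))$ at once, and obtains the vectors $z(t)$ of this task. It needs only the links from the transmitters to do so.

Once the task is completed, destination $j$ can compute, for every $p\in\mathcal P_\delta$,

$$\sum_t p(\xi(t))\,C_j(t)z(t)=\sum_k\sum_s p(\Lambda_k(s))\,\big(\Lambda_k(s)w_k(s)\big)_j.$$

It subtracts the terms of the other groups, which it knows. By (F3), the remaining sums determine its $\ell_\delta$ symbols.

In all, $\kappa r\ell_\delta$ symbols are delivered. By (8), the number of slots is

$$\kappa\ell_\delta+(1+o(1))\,\ell_{\delta+1}(1+\eta_{r-1}).$$

Letting $\delta\to\infty$ and applying Lemma 1(c) proves (2). ∎

## IX. Conclusion

In-band receiver cooperation gives transmitters without CSIT a DoF gain that grows with the number of users. With coherence time at least two and global CSIR, the sum DoF of the IC were found exactly for all $M\le N$, and its DoF region for $M=N$ is the perfect-CSIT region. The BC was solved exactly for sufficiently many users. With coherence time one and the channel knowledge of [1], the sum DoF with single-antenna receivers were shown to be asymptotic to $K/\ln K$.

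Some questions remain open. For $T\ge2$, a gap of less than $0.35N$ remains for the IC with $M>N$ and for the BC with few users. For $T=1$, the result is asymptotic in $K$. The schemes need very long symbol extensions, and those for $T\ge2$ rely on the independence of the two directions of each cooperation link, so they do not cover reciprocal links.
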